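\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\<{\langle}
\def\>{\rangle}
\def\s{\sigma}
\def\t{\tau}
\def\l{\lambda}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\def\Var{\mathrm{Var}}

\begin{document}
\title{A Thermodynamic Criterion for Factorization in the Edwards-Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Contucci and Giardin\`a found numerical evidence that the link overlaps of the $3D$ Gaussian
Edwards-Anderson model become independent at large volume. We prove an exact criterion for this
property, in every dimension and at every positive temperature. Let $N$ be the number of bonds
and $Y_h$ the Gibbs average of $e^{hNQ_{12}}$ over the second replica. The link overlaps factorize
for all box shapes, boundary conditions and subextensive Gaussian perturbations if and only if
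$$
\Delta=\lim_{h\downarrow0}\lim_{N\to\infty}\frac1{hN}\log\frac{\<Y_h^{-1}\>}{\<Y_h^{-1/2}\>^2}
$$
vanishes. The largest limiting variance of the link overlap lies between $\Delta^2$ and $2\Delta$,
and every finite cube gives an upper bound on $\Delta$. More generally, the negative moments of $Y_h$
define a probability measure that dominates every limiting link-overlap distribution in the convex
order. If its variance is reached, the overlaps are ultrametric. We do not determine whether
$\Delta$ vanishes in three dimensions at low temperature.
\end{abstract}
\maketitle

It is still unknown whether a short-range spin glass at low temperature has one pair of
equilibrium states or the hierarchy of states of mean field theory. Replica symmetry breaking
\cite{MPV}, the droplet theory \cite{FH} and the intermediate scenarios \cite{NS,KM} give
different answers. Each can be expressed as a prediction for the overlaps between replicas
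of one sample.

At finite volume these overlaps are dependent random variables, since all replicas see the same
couplings. Contucci and Giardin\`a \cite{CG} asked whether the dependence disappears at infinite
volume. From simulations of the three-dimensional Edwards-Anderson (EA) model \cite{EA} with side
up to $12$, they concluded that it does for the link overlap, a property they called pure
factorization, and that it does not for the standard overlap.

Here we give a necessary and sufficient condition for the first conclusion to hold independently
of boundary conditions and of vanishing perturbations. The condition involves only the unperturbed
nearest-neighbor model. It comes from a bound on the whole link-overlap distribution by a measure
that depends only on dimension and temperature.

Earlier rigorous work has mostly concerned identities between overlaps \cite{AC,GG}. The linear
Ghirlanda-Guerra identity holds for the EA link overlap after a temperature average \cite{CG2},
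and wherever the pressure is differentiable \cite{Ch}. The full family, and with it
ultrametricity, holds after a generic perturbation \cite{CMS}. Franz, M\'ezard, Parisi and Peliti
\cite{FMPP} argued that the overlap distribution of a perturbed system is a thermodynamic quantity.
The closest rigorous statements are Griffiths-type theorems \cite{IMT}, by which a broad overlap
distribution forces a kink in the pressure of two coupled replicas. We know of no converse to them.
Self-averaging of the link overlap in every dimension has been announced in \cite{IS}. We do not use
that claim, as we could not verify a step in which continuity at fixed volume is used after the
infinite-volume limit.

We borrow one idea from recent work: conditionally on finitely many replicas the Gaussian couplings
have a log-concave law, and gauge symmetry removes the conditioning \cite{CHI,MMP,ALMP}.
It has been used to prove that the quenched pressure is concave in the coupling variances, and to
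identify local overlaps in the limit of large dimension. We work at fixed dimension.

Our starting point is the test proposed in \cite{CG}. Let $\Lambda$ be a box of $\mathbb Z^d$,
$E$ the set of nearest-neighbor bonds inside it, and $N=|E|$. With $\s_X=\prod_{x\in X}\s_x$,
the link overlap of replicas $a$ and $b$ is
\be
Q_{ab}=\frac1N\sum_{e\in E}\s^a_e\s^b_e .
\ee
Brackets denote the quenched measure. The test asks whether the two quantities
\begin{align}
m&=\<Q_{12}Q_{34}-Q_{12}Q_{23}\>,\\
n&=\<Q_{12}^2-Q_{12}Q_{34}\>
\end{align}
tend to zero. Write $Q=Q_{12}$ and $V=\<Q^2\>-\<Q\>^2$. The linear Ghirlanda-Guerra identity gives
\be\label{mn}
m=-\tfrac16V+o(1),\qquad n=\tfrac23V+o(1),
\ee
which we rederive below for all the systems we consider. So the overlaps become independent if
and only if $V\to0$, and we use the word factorization in this sense.

We treat boundary conditions and perturbations together. The spins live on a finite set containing
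$\Lambda$, with configuration space $\Sigma$. The Gibbs measure is $G(\s)=e^{U(\s)}/Z$, where
\be\label{U}
U(\s)=\sum_i a_iJ_i\,\s_{X_i}.
\ee
The sum is finite, $a_i\ge0$, and the $J_i$ are independent standard Gaussians. Every bond of $E$
occurs with coefficient $\beta>0$. Let $\eta N$ be the sum of $a_i^2$ over the other terms for
which $X_i$ meets $\Lambda$. A sequence of such systems is {\em admissible} if all sides of
$\Lambda$ diverge and $\eta\to0$.

This covers free, periodic and fixed boundary conditions, growing windows inside a larger sample,
and Gaussian multi-spin perturbations of variance $o(N)$. Including the boundary bonds of a torus
in $Q$, as in \cite{CG}, changes it by $o(1)$.

The thermodynamic quantity we use is the Franz-Parisi partition function \cite{FP},
$$
Y_h(\s^1)=\sum_{\s^2}G(\s^2)\,e^{hNQ_{12}},
$$
through its negative moments. For $0\le\l\le1$ and $h\ge0$ set
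\be
\Psi_\Lambda(\l,h)=-\frac1N\log\<Y_h^{-\l}\> .
\ee
We write $\Psi_\ell$ for the cube of side $\ell\ge2$ with free boundary conditions, and $N_\ell$
for its number of bonds. From now on $d\ge1$ and $\beta>0$ are fixed and arbitrary.

\medskip\noindent{\bf Theorem 1.} {\em
(a) $\Psi_\Lambda$ has the same limit $\Psi$ along all admissible sequences. There is a
probability measure $\mu_*$ on $[-1,1]$, with quantile function $Q_*$, such that
\be\label{rho}
\rho(\l):=\lim_{h\downarrow0}\frac{\Psi(\l,h)}h=\int_{1-\l}^1Q_*(u)\,du .
\ee

(b) Along every admissible sequence (\ref{mn}) holds, $\<Q\>$ tends to the mean $\bar Q$ of
$\mu_*$, and
\be\label{cx}
\limsup\,\<\phi(Q)\>\le\int\phi\,d\mu_*
\ee
for every continuous convex function $\phi$.

(c) If $V\to\Var\,\mu_*$ along an admissible sequence, then the law of $Q$ tends to $\mu_*$ and
all the Ghirlanda-Guerra identities hold in the limit. The overlap array converges in law to the
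ultrametric array determined by these identities and by $\mu_*$.}
\medskip

The number in the abstract is
\be
\Delta=2\rho(\tfrac12)-\rho(1)=\int|x-Q_*(\tfrac12)|\,d\mu_*(x).
\ee
It vanishes exactly when $\mu_*$ is a point mass, and then Theorem 1 gives factorization.
For the converse we add to $U$ the four-spin term
\be\label{pert}
\frac{\sqrt s}{N}\sum_{e,f\in E}J_{ef}\,\s_e\s_f ,
\ee
whose covariance is $sQ^2$.

\medskip\noindent{\bf Theorem 2.} {\em
Take cubes of side $L\to\infty$ with free, periodic or fixed boundary conditions, and add
(\ref{pert}) with $L^{d-1}\ll s\ll L^d$. Then $V$ converges. Its limit $V_*$ is the largest value
of $\limsup V$ over all admissible sequences, and
\be\label{two}
\Delta^2\le V_*\le2\Delta .
\ee
Hence factorization holds along every admissible sequence if and only if it holds along this one,
and if and only if $\Delta=0$. Moreover
\begin{multline}\label{box}
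\Delta=\inf_{\ell\ge2,\;h>0}\Big\{\frac{2\Psi_\ell(\frac12,h)-\Psi_\ell(1,h)}h\\
+\frac h{2\beta^2}+\frac{6(\beta^2+h)}{h\ell}\Big\}.
\end{multline}}

In terms of the test of \cite{CG}, $\limsup n\le\frac43\Delta$ along every admissible sequence,
and $\lim n\ge\frac23\Delta^2$ along the perturbed one. The normalized quantity $n/\<Q^2\>$
vanishes together with $n$. Indeed, given the other couplings, the Gibbs mean of $\s_e$ is
$\tanh(\beta J_e+{\rm const})$, so $\bar Q\ge\E\tanh^2(\beta J_e)>0$.

We now turn to the proofs. The gauge transformation by $\t\in\Sigma$, namely
$J_i\to J_i\t_{X_i}$ and $\s\to\s\t$, preserves the Gibbs weights and the Gaussian law $\gamma$
of the couplings. We use it to bring the first replica to the constant configuration $\one$.
The couplings then have the law
$$
d\nu=|\Sigma|\,G(\one)\,d\gamma ,
$$
and, given them, the products $\t^a=\s^1\s^a$, $a\ge2$, are independent samples from $G$.

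Let $\omega$ be the expectation under $G$ and write $Q(\t)=N^{-1}\sum_e\t_e$. For a function
$\phi$ on $\Sigma$ put $\<\phi\>=\nu[\omega(\phi)]$ and
$$
D_\l(\phi)=-\log\nu\big[\omega(e^\phi)^{-\l}\big],\qquad D=D_1 .
$$
Thus $N\Psi_\Lambda(\l,h)=D_\l(hNQ)$. The functional $D_\l$ is increasing, satisfies
$D_\l(\phi+c)=D_\l(\phi)+\l c$, and is additive over independent systems. With
$Z_\phi=\sum_\t e^{U(\t)+\phi(\t)}$,
\be\label{rep}
e^{-D_\l(\phi)}=|\Sigma|\int e^{U(\one)}Z^{\l-1}Z_\phi^{-\l}\,d\gamma .
\ee
We shall use Pr\'ekopa's theorem \cite{Pr}: integrating a log-concave function over some of its
variables gives a log-concave function of the others.

\medskip\noindent{\bf Lemma 1.} {\em
(i) $D_\l$ is convex, and $D(\phi)\ge\<\phi\>$.

(ii) If $\phi=\sum_ia_iv_i\t_{X_i}$, then $D(\phi)\le\<\phi\>+|v|^2/2$.

(iii) Setting some of the $a_i$ to zero changes $D_\l(\phi)$ by at most twice the sum of their
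squares.}

\smallskip\noindent{\em Proof.}
Both $\log Z$ and $\log Z_\phi$ are jointly convex in $(J,\phi)$. So Pr\'ekopa's theorem applies
to (\ref{rep}) and $D_\l$ is convex. Since $D(0)=0$ and the derivative of $D$ at $0$ in the
direction $\phi$ is $\<\phi\>$, (i) follows.

In (ii) we have $Z_\phi(J)=Z(J+v)$, and a change of variables gives
$$
e^{-D(\phi)}=e^{-|v|^2/2}\,\nu\big[e^{v\cdot(J-a)}\big].
$$
Integration by parts gives $\nu[J_i-a_i]=-a_i\<\t_{X_i}\>$, and Jensen's inequality concludes.

For (iii), regard the integrand $F$ of (\ref{rep}) as a function of $x=a_iJ_i$. Then
$0\le\partial_x\log F\le2$ and $-1\le\partial_x^2\log F\le0$, so $|\partial_x^2F|\le4F$.
The heat equation gives $|\partial D_\l/\partial(a_i^2)|\le2$. \hfill$\square$
\medskip

Applying (i) and (ii) to the bonds of $E$ gives, for every real $u$,
\be\label{lin}
u\<Q\>\le D(uQ)\le u\<Q\>+\frac{u^2}{2\beta^2N}.
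\ee

The next lemma connects a fractional moment with a linear bias to the full moment with the bias
$(Q-q)_+=\max(Q-q,0)$.

\medskip\noindent{\bf Lemma 2.} {\em
For $t>0$ and $0\le\l\le1$ let $f(q)=D(t(Q-q)_+)$ and $M(\l)=\min_q[\l tq+f(q)]$. Then
\be\label{leg}
M(\l)-\log(t+2)\le D_\l(tQ)\le M(\l).
\ee}

\noindent{\em Proof.}
The function $f$ vanishes for $q\ge1$ and is affine with slope $-t$ for $q\le-1$. So the minimum
is attained in $[-1,1]$, $M$ is continuous, and we may assume $0<\l<1$.

Put $Y=\omega(e^{tQ})$ and $W_q=\omega(e^{t(Q-q)_+})\ge1$. Then
$$
Ye^{-tq}\le W_q\le1+Ye^{-tq}.
$$
The first inequality gives $Y^{-\l}\ge e^{-\l tq}W_q^{-1}$, which is the upper bound in
(\ref{leg}). Inserting the second into the identity
$$
Y^{-\l}=\frac{\sin\pi\l}\pi\int_{\mathbb R}\frac{e^{-\l tq}}{1+Ye^{-tq}}\,t\,dq
$$
gives
$$
\nu[Y^{-\l}]\le\frac{\sin\pi\l}\pi\int_{\mathbb R}e^{-\l tq-f(q)}\,t\,dq .
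$$
The ranges $|q|\le1$, $q>1$ and $q<-1$ contribute to the integral at most $2te^{-M}$,
$e^{-M}/\l$ and $e^{-M}/(1-\l)$. Since $\sin\pi\l\le4\l(1-\l)$, the right side is at most
$(t+2)e^{-M}$. \hfill$\square$
\medskip

Let $R(\phi)=D(\phi)-\<\phi\>\ge0$. Under the Ghirlanda-Guerra identities $R$ vanishes on
functions of the overlap; this is the one-replica case of Panchenko's invariance property
\cite{Pa}. We need a converse.

\medskip\noindent{\bf Lemma 3.} {\em
Let $\phi$ be a function of $Q$ with $|\phi|\le2$, and suppose that $R(u\phi)\to0$ for every
$u>0$ along a sequence of systems. Then, for every $k\ge2$ and every monomial $F$ in the overlaps
of $k$ replicas,
\be\label{gg}
\Big\<F\Big[\<\phi\>+\sum_{a=2}^k\phi(Q_{1a})-k\phi(Q_{1,k+1})\Big]\Big\>\to0 .
\ee}

\noindent{\em Proof.}
The functions $e^{u\<\phi\>}\nu[\omega(e^{u\phi})^{-1}]$ are analytic in the strip
$|{\rm Im}\,u|<1/2$ and locally bounded there, uniformly along the sequence. They tend to $1$ for
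$u>0$. By Vitali's theorem, $R(u\phi)\to0$ for all real $u$.

The functional $R$ is convex and $2$-Lipschitz in the supremum norm. For any $\psi$ and
$0<\theta<1$ it therefore satisfies
$$
R(\psi+u\phi)\le R(\psi)+2\theta\|\psi\|_\infty+\theta R(u\phi/\theta).
$$
The same holds with $(\psi,u)$ replaced by $(\psi+u\phi,-u)$. Letting $\theta\to0$ after the
limit along the sequence, we get $R(\psi+u\phi)-R(\psi)\to0$, uniformly over
$\|\psi\|_\infty\le1$.

Take $e^\psi=1+\sum_{a=2}^kz_a\chi_a$, where the $\chi_a$ are products of spins and
$|z_a|\le1/(2k)$. Then
$$
e^{u\<\phi\>}\nu\big[\omega(e^{u\phi}e^\psi)^{-1}\big]-\nu\big[\omega(e^\psi)^{-1}\big]\to0
$$
for real $(u,z)$, uniformly in the $\chi_a$. The left side is analytic and uniformly bounded in a
fixed complex polydisc around the origin. By Montel's theorem each of its Taylor coefficients
tends to zero, again uniformly in the $\chi_a$.

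The coefficient of $uz_2\cdots z_k$ is $(-1)^{k-1}(k-1)!$ times the left side of (\ref{gg}) with
$F=\prod_a\chi_a(\t^a)$. Every monomial in the overlaps is an average of such products.
\hfill$\square$

\medskip\noindent{\em Proof of Theorem 1.}
(a) Tile $\Lambda$ with disjoint cubes of side $\ell$. The fraction $r$ of bonds that lie in no
cube tends to $1/\ell$. Delete these bonds and the terms counted in $\eta$, using Lemma 1(iii).
Remove the same bonds from the bias $hNQ$, at a cost of at most $hrN$. What remains is a
collection of independent free cubes and contributes $(1-r)\Psi_\ell$. Since $|\Psi_\ell|\le h$,
$$
|\Psi_\Lambda-\Psi_\ell|\le2\eta+2(\beta^2+h)r .
$$
Hence the limit exists, is the same for all admissible sequences, and satisfies
\be\label{rate}
|\Psi(\l,h)-\Psi_\ell(\l,h)|\le2(\beta^2+h)/\ell .
\ee

By Lemma 1(i), $\Psi$ is convex in $h$, and it vanishes at $h=0$. So $\Psi/h$ decreases to a
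limit $\rho$ as $h\downarrow0$. As a function of $\l$, $\Psi_\Lambda/h$ vanishes at $0$, is
concave by H\"older's inequality, and is $1$-Lipschitz because $|\log Y_h|\le hN$. Both limits
are therefore uniform in $\l$, and $\rho$ has the same three properties. This gives (\ref{rho})
with $Q_*$ nondecreasing and $|Q_*|\le1$.

(b) By (\ref{lin}) with $u=hN$,
\be\label{mean}
\<Q\>\le\frac{\Psi_\Lambda(1,h)}h\le\<Q\>+\frac h{2\beta^2},
\ee
so $\<Q\>\to\rho(1)=\bar Q$.

Also by (\ref{lin}), Lemma 3 applies to $\phi=Q$. Let $c_1$ and $c_2$ be the covariances of
$Q_{12}$ with $Q_{23}$ and with $Q_{34}$. The cases $k=2$, $F=Q_{12}$ and $k=3$, $F=Q_{23}$ of
(\ref{gg}) give $2c_1=V+o(1)$ and $3c_2=2c_1+o(1)$. Since $m=c_2-c_1$ and $n=V-c_2$, this is
(\ref{mn}).

Next put
$$
S(q)=\int(x-q)_+\,d\mu_*(x)=\max_{0\le\l\le1}[\rho(\l)-\l q].
$$
The function $f$ of Lemma 2 is convex, because $D$ is convex and increasing, and its slopes lie in
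$[-t,0]$. Hence $f(q)=\max_\l[M(\l)-\l tq]$. Take $t=hN$. For fixed $u>0$ and $t\ge u$, Lemma 1(i)
and Lemma 2 give
\begin{multline*}
\<(Q-q)_+\>\le\frac{D(u(Q-q)_+)}u\le\frac{f(q)}t\\
\le\max_\l\Big[\frac{\Psi_\Lambda(\l,h)}h-\l q\Big]+\frac{\log(t+2)}t .
\end{multline*}
Let the volume diverge and then let $h\downarrow0$. We obtain
\be\label{chain}
\<(Q-q)_+\>\le\frac{D(u(Q-q)_+)}u\le S(q)+o(1).
\ee
A continuous convex function on $[-1,1]$ is a uniform limit of affine functions plus nonnegative
combinations of the functions $(x-q)_+$. This proves (\ref{cx}).

(c) Let $\mu$ be a subsequential limit of the law of $Q$. It has mean $\bar Q$, and
$$
\int_{-1}^1\!\Big[S(q)-\!\int(x-q)_+\,d\mu\Big]dq=\tfrac12(\Var\,\mu_*-\Var\,\mu)=0 .
$$
The integrand is continuous, and nonnegative by (\ref{chain}). So it vanishes, and $\mu=\mu_*$.

Now (\ref{chain}) gives $R(u(Q-q)_+)\to0$ for all $u>0$ and $|q|\le1$. By Lemma 3, linearity and
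density, (\ref{gg}) holds for all continuous $\phi$ and $F$. These are the Ghirlanda-Guerra
identities. A bounded positive semidefinite array that is invariant in law under permutations of
the replicas and satisfies them is ultrametric, and the law of its off-diagonal entries is
determined by that of $Q_{12}$ \cite{Pa}. This identifies every subsequential limit of the array.
\hfill$\square$
\medskip

Theorem 2 requires an upper bound on $D$ in the unperturbed model in terms of an observable of the
perturbed one. It comes from the following correlation inequality. Its first order in $\kappa$ is
the concavity of the pressure in $s$ \cite{CHI,ALMP}, but we need it for $\kappa$ far larger than
one. Denote by $D^{(s)}$ and $\<\cdot\>_s$ the quantities of a system (\ref{U}) to which
(\ref{pert}) has been added.

\medskip\noindent{\bf Lemma 4.} {\em
For $\kappa\ge0$, $D^{(s)}(\kappa Q^2)$ is nondecreasing in $s$. Consequently, for $s>0$,
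\be\label{mono}
D^{(0)}(\kappa Q^2)\le\kappa\<Q^2\>_s+\frac{\kappa^2}{2s}.
\ee}

\noindent{\em Proof.}
Let $w(\s)$ be the unit vector with components $\s_e\s_f/N$, and let $w_0=w(\one)$. The
perturbation is $y\cdot w(\s)$ with $y$ a centered Gaussian vector of covariance $sI$, and
$Q(\t)^2=w_0\cdot w(\t)$. Hence
$$
e^{-D^{(s)}(\kappa Q^2)}=|\Sigma|\,e^{-\kappa}p(s),\qquad p(s)=\E\,G_{y+\kappa w_0}(\one).
$$
With $\bar w=\omega(w)$, direct differentiation gives
$$
\tfrac12\nabla_y^2G(\one)=-G(\one)\,\bar w\cdot(w_0-\bar w).
$$
We apply the heat equation and then undo the shift of $y$. Setting $\theta=\kappa/s$, we find
\begin{gather*}
p'(s)=-e^{-\kappa\theta/2}\sum_\t I(\t),\\
I(\t)=\E\big[e^{\theta y\cdot w_0}\,G(\one)G(\t)\,\bar w\cdot w_-\big],
\end{gather*}
where $w_\pm=w_0\pm w(\t)$. We show that each $I(\t)$ is nonnegative, and may assume $w_-\ne0$.

Let $x=y\cdot w_-$ and
$$
K(x)=\E\big[e^{\theta y\cdot w_+/2}\,G(\one)G(\t)\,\big|\,x\big].
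$$
The expression being averaged is the exponential of a linear function of $(J,y)$ divided by $Z^2$,
so $K$ is log-concave by Pr\'ekopa's theorem. The gauge transformation by $\t$ exchanges $\one$ and
$\t$, fixes $y\cdot w_+$ and reverses $x$, so $K$ is even. Thus $K'$ is odd and $xK'(x)\le0$.

Since $w_+\cdot w_-=0$, only the factor $Z^{-2}$ changes when $y$ moves in the direction $w_-$.
Therefore
$$
K'(x)=-\frac2{|w_-|^2}\,\E\big[e^{\theta y\cdot w_+/2}G(\one)G(\t)\,\bar w\cdot w_-\,\big|\,x\big].
$$
Using $y\cdot w_0=(y\cdot w_++x)/2$ and the symmetry of the law of $x$, we get
$$
I(\t)=-\frac{|w_-|^2}2\,\E\big[\sinh(\theta x/2)\,K'(x)\big]\ge0 .
$$
This proves the monotonicity. Lemma 1(ii), applied to the terms of (\ref{pert}) with
$|v|^2=\kappa^2/s$, then gives (\ref{mono}). \hfill$\square$

\medskip\noindent{\em Proof of Theorem 2.}
Let $\Phi_\ell(h)=D(hN_\ell Q^2)/N_\ell\ge0$, computed in the free cube of side $\ell$.
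Take any admissible sequence and tile its boxes as before. By Jensen's inequality,
$$
NQ^2\le N_\ell\sum_jQ_j^2+rN,
$$
where $Q_j$ is the link overlap of the $j$th cube. Lemma 1(i), Lemma 1(iii) and additivity give
\be\label{sub}
\limsup\,\<Q^2\>\le\frac{\Phi_\ell(h)}h+\frac{2\beta^2+h}{h\ell}.
\ee

Now consider the cubes in the statement. From here on $N=N_L$, and we choose
$$
h=\sqrt{s/(NL)},
$$
so that $h\to0$, $hL\to\infty$ and $hN/s\to0$. The boundary terms have total variance $O(N/L)$.
By Lemma 1(iii) and (\ref{mono}),
$$
\frac{\Phi_L(h)}h\le\<Q^2\>_s+\frac{hN}{2s}+O\Big(\frac1{hL}\Big).
$$
Insert this in (\ref{sub}) with $\ell=L$ and let $L\to\infty$. The left side of (\ref{sub}), for
any admissible sequence, is then at most $\liminf\<Q^2\>_s$.

The perturbed sequence is itself admissible, and all means tend to $\bar Q$. So its variance
converges to the largest possible limit $V_*$, which therefore depends neither on $s$ nor on the
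boundary condition. By (\ref{cx}),
$$
V_*\le\Var\,\mu_*\le\int(x-Q_*(\tfrac12))^2\,d\mu_*\le2\Delta .
$$

For the lower bound we work in the unperturbed free cube, with the same $h$ and with $t=hN$.
For fixed $\varepsilon>0$,
$$
(Q-\bar Q)_+\le\frac{(Q-\bar Q+\varepsilon)^2}{4\varepsilon}=\frac{Q^2}{4\varepsilon}+bQ+c,
$$
where $b=-(\bar Q-\varepsilon)/(2\varepsilon)$ and $c=(\bar Q-\varepsilon)^2/(4\varepsilon)$.
The upper bound of Lemma 2 with $q=\bar Q$, together with the monotonicity and convexity of $D$,
gives
$$
D_{1/2}(tQ)\le\frac{t\bar Q}2+\frac12D\Big(\frac{tQ^2}{2\varepsilon}\Big)+\frac12D(2tbQ)+tc .
$$
Divide by $t$. The left side becomes $\Psi_L(\frac12,h)/h$, which is at least
$\rho(\frac12)-o(1)$ by (\ref{rate}) and $\Psi/h\ge\rho$. On the right we use (\ref{mono}) and
(\ref{lin}), whose error terms contribute $O(hN/s)$ and $O(h)$. In the limit,
$$
\rho(\tfrac12)\le\frac{\bar Q}2+\frac{V_*+\bar Q^2}{4\varepsilon}+b\bar Q+c
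=\frac{\bar Q}2+\frac{V_*+\varepsilon^2}{4\varepsilon}.
$$
Thus $\Delta\le(V_*+\varepsilon^2)/(2\varepsilon)$ for every $\varepsilon>0$, that is,
$\Delta^2\le V_*$. This proves (\ref{two}) and the equivalences.

Finally, for any $h>0$, we have $\rho(\frac12)\le\Psi(\frac12,h)/h$, and (\ref{mean}) gives
$\bar Q\ge\Psi(1,h)/h-h/(2\beta^2)$. With (\ref{rate}), this shows that $\Delta$ is at most the
expression in braces in (\ref{box}). That expression tends to $\Delta$ when $\ell\to\infty$ and
then $h\downarrow0$. \hfill$\square$
\medskip

Two comparisons help to place $\mu_*$. First, let $P(h)$ be the increase in the quenched pressure
per bond when two replicas are coupled by $hNQ$. Jensen's inequality gives
$\Psi(\l,h)\le\l P(h)$, so $\mu_*$ is supported below $P'(0^+)$. If $P$ is differentiable at zero,
its derivative is $\bar Q$ and $\Delta=0$. The Griffiths-type test thus bounds the edge of the
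support of $\mu_*$, while the negative moments give the whole measure.

Second, Lemmas 1 and 2 also apply to generic models, in which $U$ contains a field of covariance
$c_pNQ^p$, with fixed $c_p>0$, for every $p\ge1$. There Lemma 1(ii) gives
$D(t\phi)\le t\<\phi\>+O(t^2/N)$ for every polynomial $\phi$ in $Q$. Approximating $(Q-q)_+$ by
polynomials in Lemma 2 shows that, along any subsequence on which the law of $Q$ converges,
(\ref{rho}) returns exactly the limiting law. In such models the bound (\ref{cx}) is an equality.

The factorization observed in \cite{CG} is therefore governed by one thermodynamic number.
If $\Delta=0$, it holds for every box shape, boundary condition and growing window. If $\Delta>0$,
it fails under a four-spin perturbation whose variance is barely larger than a surface term.
In both cases (\ref{box}) bounds the infinite-volume value of $n$ by data from a single finite
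cube, with no extrapolation in the size.

These results do not settle the three-dimensional question. We have not evaluated $\Delta$ at low
temperature, and the surface term in (\ref{box}) is too large to be useful at the sizes simulated
in \cite{CG}. When $\Delta>0$ we do not prove that factorization fails on unperturbed periodic
cubes, nor that $V_*=\Var\,\mu_*$. We also make no claim about the standard overlap, for which the
EA couplings provide no analogue of (\ref{lin}).

\end{document}
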